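\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[english]{babel}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NT}{N_{\mathrm{Th}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\title{The maximal number of electrons in the classical atom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We determine, up to one unit, the largest number of classical electrons that a fixed nucleus of charge $Z$ can keep on a bounded orbit in space. Let $E_n$ be the least Coulomb energy of $n$ points on the unit sphere, and let $\NT(Z)$ be the largest $n$ with $E_n\le nZ$. For every $Z>0$, no motion with more than $\NT(Z)$ electrons is bounded, while there is a collisionless periodic orbit with $\NT(Z)-1$ electrons. The maximal number of electrons therefore exceeds $2Z$ by a term of exact order $\sqrt Z$. The orbits are found by a linking argument. The upper bound follows from a sharp inequality between the cubic virial of an arbitrary configuration and $E_n$. The same inequality shows that the quantum atom has no eigenvalue, embedded or not, when $E_n\ge nZ$.
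\end{abstract}

\maketitle

\section{Introduction}

A classical atom with $n$ electrons, and with a nucleus of charge $Z>0$ at rest at the origin, is described in atomic units by the Hamiltonian
\[
H=\sum_{i=1}^n\frac{|p_i|^2}{2}+V(q),\qquad V(q)=-\sum_{i=1}^n\frac{Z}{|q_i|}+\sum_{i<j}\frac1{|q_i-q_j|}.
\]
Its configuration space is $\X_n=\{q\in(\R^3\setminus\{0\})^n: q_i\neq q_j\text{ for }i\ne j\}$, and the equations of motion are
\begin{equation}\label{eq:newton}
\ddot q_i=-\frac{Zq_i}{|q_i|^3}+\sum_{j\neq i}\frac{q_i-q_j}{|q_i-q_j|^3},\qquad i=1,\dots,n.
\end{equation}
We allow $Z$ to be any positive real number, so gravitational corrections are absorbed by a change of $Z$ and of the unit of time. The subject of this paper is the following question: \emph{for which $n$ and $Z$ does \eqref{eq:newton} have a periodic, or just a bounded, solution?}

Baranzini, Canneori and Terracini \cite{BCT} proved that, when $Z>n-1$, there are periodic solutions in which all the electrons move on a half-line and the first one bounces on the nucleus. These are the frozen planet orbits, studied for Helium in \cite{CFV,Zhao,BCThelium}. On a half-line the hypothesis cannot be relaxed, because for $Z\le n-1$ the last electron is always pushed outwards. In space this obstruction disappears. For instance, a regular $n$-gon can rotate about the nucleus as soon as
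\begin{equation}\label{eq:polygon}
Z>s_n:=\frac14\sum_{j=1}^{n-1}\frac1{\sin(\pi j/n)},
\end{equation}
and $s_4<1$. However, $s_n$ grows like $n\log n$, so large polygons do not even give neutral atoms. Spatial relative equilibria bifurcating from the polygon are constructed in \cite{CGL}, and symmetric periodic orbits have been computed in \cite{DTW,FJ}. We are not aware of any earlier construction of bounded motions in which $n-Z$ is arbitrarily large.

The opposite direction belongs to the ionization problem, which is surveyed in \cite{NamReview}. Quantum ground states exist only if $n<2Z+1$ \cite{Lieb}. For fermions one has $n\le Z+o(Z)$ \cite{LSST}, and a recent preprint obtains $n\le Z+C$ \cite{OpenAI}. Classical energy minimisers around a nucleus with a hard core are asymptotically neutral as well \cite{CF}. All these results concern states of least energy. The dynamical problem was raised by Lenzmann and Lewin \cite{LL}, who introduced the third moment of the positions as a virial function. They proved that the quantum atom has no eigenvalue at all if $n\ge 4Z+1$. Applied to \eqref{eq:newton}, their computation excludes bounded motions for $n>4Z+1$. Thus the answer to our question was known to lie between roughly $Z$ and $4Z$.

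Since frozen planet orbits contain collisions, we state the upper bounds for a wide class of solutions.

\begin{defn}\label{def:generalised}
A \emph{generalised solution} is a continuous curve $q:[0,+\infty)\to(\R^3)^n$ which lies in $\X_n$ and solves \eqref{eq:newton} outside a closed discrete set of instants, and such that $q_i$ is $C^1$ near every instant at which $q_i\ne0$. We denote by $N(Z)$ the supremum of the integers $n$ for which a bounded generalised solution exists.

A \emph{rigid rotation} is a non-constant solution $q_i(t)=R(t)x_i$, where $x\in\X_n$ and $R(t)$ is a uniform rotation about an axis through the nucleus.
\end{defn}

A rigid rotation is periodic and collisionless. The scaling $q\mapsto\lambda^2q(\lambda^{-3}\,\cdot\,)$ gives it any prescribed period.

It turns out that $N(Z)$ is governed by Thomson's problem of distributing charges on a sphere. Let
\[
E_n=\min_{\xi\in(\Sp)^n}\sum_{i<j}\frac1{|\xi_i-\xi_j|},\qquad \tau_n=\frac{E_n}{n},\qquad \NT(Z)=\max\{n\ge1:\tau_n\le Z\}.
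\]
Here $\tau_1=0$, and $\tau_n$ increases strictly to infinity (Lemma \ref{lemma:tau}). Our main result reads as follows.

\begin{thm}\label{thm:main}
For every $Z>0$,
\[
\NT(Z)-1\le N(Z)\le \NT(Z).
\]
More precisely, set $n=\NT(Z)$. If $n\ge2$, there is a rigid rotation with $n-1$ electrons. If $Z>\tau_n+\frac1{2\sqrt3}$, there is one with $n$ electrons, so that $N(Z)=\NT(Z)$.

In particular, there is $c>0$ such that, for all large $Z$,
\begin{equation}\label{eq:asymptotics}
2Z+c\sqrt Z\le N(Z)\le 2Z+1+\sqrt{4Z+1}.
\end{equation}
The upper bound in \eqref{eq:asymptotics} holds for all $Z>0$.
\end{thm}

So classical atoms are not asymptotically neutral: a nucleus can hold more than twice its own charge. The factor $2$ has a simple origin, since a thin charged shell feels only half of the field which it creates outside itself. The term of order $\sqrt Z$ reflects the discreteness of the shell. The expansion $E_n=\frac12n^2-(0.5530\ldots+o(1))n^{3/2}$ conjectured in \cite{KS} would turn \eqref{eq:asymptotics} into $N(Z)=2Z+(1.564\ldots+o(1))\sqrt Z$. For Hydrogen and Helium we find $N(1)=4$ and $N(2)=6$.

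Theorem \ref{thm:main} is obtained from two statements at fixed $n$, which locate the threshold for the charge in an interval of length less than $0.29$.

\begin{thm}\label{thm:ionization}
If $Z<\tau_n$, every generalised solution with $n$ electrons is unbounded. In fact, for a constant $C$ depending on the solution,
\[
\sum_{i=1}^n|q_i(t)|^3\ge\frac32\,n(\tau_n-Z)\,t^2-C(1+t)\quad\text{for all }t\ge0.
\]
\end{thm}

\begin{thm}\label{thm:existence}
For every $n\ge4$ there is a finite set $\mathcal Z_n\subset[\tau_{n+2},+\infty)$ such that \eqref{eq:newton} has a rigid rotation whenever
\[
\tau_n+\frac1{2\sqrt3}<Z<n-\frac74,\qquad Z\notin\mathcal Z_n.
\]
For $n=4,6,12$ the first inequality can be replaced by $\tau_n<Z$.
\end{thm}

For $n=2,3$ we have $s_n=\tau_n$. Hence the threshold is exactly $\tau_n$ for $n=2,3,4,6,12$. Theorem \ref{thm:existence} covers essentially the whole range of multiply charged anions, to which \cite{BCT} does not apply. We do not know whether $\mathcal Z_n$ can be taken empty, or whether the remaining unit in Theorem \ref{thm:main} can be decided for all $Z$. No stability is claimed for the orbits.

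The upper bound has a quantum counterpart, which asymptotically halves the bound $4Z+1$ of \cite[Theorem 3]{LL}. It requires no symmetry of the wave function and applies to eigenvalues embedded in the continuous spectrum.

\begin{thm}\label{thm:quantum}
Let $n\ge2$ and $Z\le\tau_n$. Then the operator $-\frac12\Delta+V$ on $L^2(\R^{3n})$, with domain $H^2(\R^{3n})$, has no eigenvalue. In particular this is the case if $n\ge 2Z+1+\sqrt{4Z+1}$.
\end{thm}

Let us describe the method. Following \cite{LL}, we differentiate $\sum_i|q_i|^3$ twice. The repulsion then contributes a scale invariant pair interaction $K$, which coincides with the Coulomb kernel on the unit sphere. In \cite{LL}, outside the radial case, $K$ is bounded below by its minimum $1/2$, one pair at a time. Our main new step is to minimise the whole sum $\sum_{i<j}K(x_i,x_j)$ over $\X_n$: the minimum is exactly $E_n$. Radial projection onto the sphere does not prove this, since it may increase the sum. We follow it instead by a diffusion on $(\Sp)^n$, in which electrons at nearby distances from the nucleus undergo nearly the same random rotation.

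The existence proof is variational. As in \cite{BCT}, we look for a saddle point by varying the positions of the electrons along a disc which links a set where the functional is bounded below. Here the disc consists of the radial deformations of a Thomson configuration. The inequality for $K$ is used a second time to recover compactness.

Section \ref{sec:inequality} contains the inequality for $K$, and Section \ref{sec:ionization} deduces Theorem \ref{thm:ionization} from it. Theorems \ref{thm:existence} and \ref{thm:main} are proved in Sections \ref{sec:existence} and \ref{sec:main}. Section \ref{sec:quantum} deals with the quantum atom, and the Appendix with a deformation lemma.

\section{A geometric inequality}\label{sec:inequality}

For distinct $x,y\in\R^3\setminus\{0\}$ let
\begin{equation}\label{eq:K}
K(x,y)=\frac{(|x|x-|y|y)\cdot(x-y)}{|x-y|^3}=\frac{|x|+|y|}{2|x-y|}\left(1+\frac{(|x|-|y|)^2}{|x-y|^2}\right).
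\end{equation}
This section is devoted to the following result.

\begin{thm}\label{thm:geometric}
For every $n\ge1$ and every $x\in\X_n$,
\[
\sum_{i<j}K(x_i,x_j)\ge E_n.
\]
\end{thm}

Equality holds at every minimiser of Thomson's problem, because $K(x,y)=|x-y|^{-1}$ on $\Sp$.

We denote by $P_l$ the Legendre polynomials. Recall that $|P_l|\le1$ on $[-1,1]$ and that, for $\xi,\eta\in\Sp$ and $0\le\rho<1$,
\begin{equation}\label{eq:generating}
\sum_{l\ge0}\rho^lP_l(\xi\cdot\eta)=\big((1-\rho)^2+\rho|\xi-\eta|^2\big)^{-1/2}.
\end{equation}
Let $x=r\xi$ and $y=r'\eta$ with $r'<r$. Then $|x-y|^{-1}=\sum_l (r')^lr^{-l-1}P_l(\xi\cdot\eta)$ and $K=-(r^2\partial_r+(r')^2\partial_{r'})|x-y|^{-1}$. Therefore
\begin{equation}\label{eq:expansion}
K(x,y)=\sum_{l\ge0}m_l(\sigma)P_l(\xi\cdot\eta),\qquad m_l(\sigma)=(l+1)e^{-2l\sigma}-l\,e^{-2(l+1)\sigma},
\end{equation}
where $\sigma=\frac12|\log r-\log r'|$. The series converges absolutely for $\sigma>0$, and $m_l(0)=1$.

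We shall write $m_l(\sigma)$ as an average of the heat multipliers $e^{-2l(l+1)D}$, in such a way that each $D$ depends on $\sigma$ as a squared Euclidean distance does.

\subsection{A family of Euclidean distances}

Let $\mathcal B$ be the convex cone of \emph{complete Bernstein functions}. These are the functions on $(0,+\infty)$ of the form
\begin{equation}\label{eq:CBF}
f(u)=\alpha+\beta u+\int_{(0,\infty)}\frac{u}{u+w}\,d\theta(w),
\end{equation}
where $\alpha,\beta\ge0$ and $\theta$ is a positive measure for which the integral is finite. We use two standard facts \cite[Chapter 7]{SSV}:
\begin{itemize}
\item if $f\in\mathcal B$ and $f\not\equiv0$, then $u/f(u)$ belongs to $\mathcal B$;
\item $\mathcal B$ is closed under finite pointwise limits.
\end{itemize}
The function
\[
h(u)=\sqrt u\coth\sqrt u-1=\sum_{j\ge1}\frac{2u}{u+\pi^2j^2}
\]
belongs to $\mathcal B$ and satisfies $0\le h(u)\le u/3$.

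\begin{lemma}\label{lemma:D}
For every $a>0$ there is a positive function $D_a\in\mathcal B$ such that
\begin{equation}\label{eq:ODE}
D_a'(u)=\frac1{h(u)+u/D_a(u)},\qquad\lim_{u\to0^+}\frac{D_a(u)}u=a.
\end{equation}
Set $D_a(0)=0$. Then, given $\sigma_1,\dots,\sigma_n\in\R$, there are $v_1,\dots,v_n\in\R^n$ such that
\[
|v_i-v_j|^2=2D_a\big((\sigma_i-\sigma_j)^2\big)\quad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
For a positive continuous function $D$ define
\[
\mathcal TD(u)=\int_0^u\frac{dw}{h(w)+w/D(w)}.
\]
The map $\mathcal T$ preserves the pointwise order. Let $D^+(u)=au$ and $D^-(u)=u/b(u)$, where $b(u)=\frac1a+\frac u3$. Clearly $\mathcal TD^+\le D^+$. Since $\frac1a\left(\frac1a+\frac{2u}3\right)\le b(u)^2$, we also have
\[
(D^-)'(u)=\frac1{a\,b(u)^2}\le\frac1{u/3+b(u)}\le\frac1{h(u)+u/D^-(u)},
\]
whence $\mathcal TD^-\ge D^-$. So the iterates $\mathcal T^kD^+$ decrease to a function $D_a$ with $D^-\le D_a\le D^+$.

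We claim that all the iterates belong to $\mathcal B$. Suppose that $D\in\mathcal B$ and $0<D\le D^+$. Then $g=h+u/D$ belongs to $\mathcal B$ and $g\ge1/a$. Hence $u/g$ has the form \eqref{eq:CBF} with $\alpha=0$, that is,
\[
\frac1{g(u)}=\beta+\int\frac{d\theta(w)}{u+w}.
\]
Integrating in $u$ and using $\log(1+u/w)=\int_w^\infty\frac{u}{u+z}\frac{dz}z$, we get
\[
\mathcal TD(u)=\beta u+\int_0^\infty\frac u{u+z}\,\frac{\theta((0,z])}{z}\,dz,
\]
and this proves the claim. Thus $D_a\in\mathcal B$. By dominated convergence $\mathcal TD_a=D_a$, which together with $D^-\le D_a\le D^+$ gives \eqref{eq:ODE}.

For the last assertion, write $D_a$ in the form \eqref{eq:CBF}, with $\alpha=0$, and note that
\[
\frac{\sigma^2}{\sigma^2+w}=\int_0^\infty(1-\cos\sigma z)\,\sqrt w\,e^{-\sqrt wz}\,dz.
\]
If $\sum_ic_i=0$, both $\sum_{i,j}c_ic_j(\sigma_i-\sigma_j)^2$ and $\sum_{i,j}c_ic_j(1-\cos(\sigma_i-\sigma_j)z)$ are non-positive. Hence so is $\sum_{i,j}c_ic_jD_a((\sigma_i-\sigma_j)^2)$. By Schoenberg's criterion \cite{Schoenberg}, a symmetric $n\times n$ matrix with zero diagonal and with this property is the matrix of squared distances of $n$ points of $\R^n$.
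\end{proof}

The function
\[
\nu(a)=\sqrt{\frac2\pi}\int_{1/\sqrt a}^\infty z^2e^{-z^2/2}\,dz
\]
is an increasing bijection from $(0,+\infty)$ onto $(0,1)$, so $d\nu$ is a probability measure.

\begin{lemma}\label{lemma:mixture}
For all $l\ge0$ and $\sigma\ge0$,
\[
m_l(\sigma)=\int_0^\infty e^{-2l(l+1)D_a(\sigma^2)}\,d\nu(a).
\]
\end{lemma}

\begin{proof}
We may assume $l\ge1$ and $\sigma>0$, since otherwise both sides equal $1$. For $y,t>0$ let
\[
g(y,t)=\frac{y}{\sqrt{2\pi t^3}}\,e^{-\frac{y^2}{2t}-\frac t2},\qquad F(\sigma,t)=\int_\sigma^\infty2\sinh(y)\,g(y,t)\,dy.
\]
(This is the tail distribution of the radial part of Brownian motion in hyperbolic $3$-space.) A Gaussian integration gives $F(0,t)=1$, so that $0<F(\sigma,t)<1$.

Since $2g_t=g_{yy}-g$, we have $2\sinh(y)g_t=\partial_y(\sinh(y)g_y-\cosh(y)g)$. Using $g_y=(1/y-y/t)g$, we find
\[
F_t=\frac{\sinh\sigma}{\sigma}\,g(\sigma,t)\left(h(\sigma^2)+\frac{\sigma^2}t\right)>0,\qquad F_\sigma=-2\sinh(\sigma)\,g(\sigma,t).
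\]
By \eqref{eq:ODE}, the function $\sigma\mapsto F(\sigma,D_a(\sigma^2))$ is therefore constant. To compute its value, substitute $y=\sqrt t\,z$:
\[
F(\sigma,t)=\sqrt{\frac2\pi}\int_{\sigma/\sqrt t}^\infty\frac{\sinh(\sqrt t\,z)}{\sqrt t}\,z\,e^{-\frac{z^2}2-\frac t2}\,dz.
\]
Taking $t=D_a(\sigma^2)$ and letting $\sigma\to0$, we obtain
\[
F(\sigma,D_a(\sigma^2))=\nu(a)\quad\text{for all }a,\sigma>0.
\]
It follows that $F(\sigma,\cdot)$ is an increasing bijection from $(0,+\infty)$ onto $(0,1)$. Moreover, $a\mapsto D_a(\sigma^2)$ is continuous and carries $d\nu$ to the measure $F_t(\sigma,t)\,dt$.

Now let $\lambda=2l(l+1)$, so that $\sqrt{1+2\lambda}=2l+1$. The classical identity $\int_0^\infty e^{-\lambda t}g(y,t)\,dt=e^{-y\sqrt{1+2\lambda}}$ yields
\begin{align*}
\int_0^\infty e^{-\lambda D_a(\sigma^2)}\,d\nu(a)&=\lambda\int_0^\infty e^{-\lambda t}F(\sigma,t)\,dt=\lambda\int_\sigma^\infty2\sinh(y)\,e^{-(2l+1)y}\,dy\\
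&=2l(l+1)\left(\frac{e^{-2l\sigma}}{2l}-\frac{e^{-(2l+2)\sigma}}{2l+2}\right)=m_l(\sigma).\qedhere
\end{align*}
\end{proof}

\subsection{A minimum principle}

For $0<\rho<1$ let
\[
E_n(\rho)=\min_{\xi\in(\Sp)^n}\sum_{i<j}\big((1-\rho)^2+\rho|\xi_i-\xi_j|^2\big)^{-1/2}.
\]
Passing to a convergent subsequence of minimisers, we see that
\begin{equation}\label{eq:Erho}
\liminf_{\rho\to1}E_n(\rho)\ge E_n.
\end{equation}
The operator used in the next proof is of the kind that generates Brownian motion on loop groups (cf. \cite{Driver}).

\begin{lemma}\label{lemma:minimum}
For all $v_1,\dots,v_n\in\R^n$, $\xi\in(\Sp)^n$ and $0<\rho<1$,
\[
\sum_{i<j}\sum_{l\ge0}\rho^l\,e^{-l(l+1)|v_i-v_j|^2}P_l(\xi_i\cdot\xi_j)\ge E_n(\rho).
\]
\end{lemma}

\begin{proof}
For $\alpha=1,2,3$, let $\Omega_\alpha^i$ be the vector field on $(\Sp)^n$ which rotates $\xi_i$ about the $\alpha$-th coordinate axis with unit angular velocity. Then $\sum_\alpha(\Omega^i_\alpha)^2$ is the spherical Laplacian $\Delta_i$ in the variable $\xi_i$. Denoting by $v_{i,b}$ the coordinates of $v_i$, set
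\[
Y_{\alpha,b}=\sum_{i=1}^nv_{i,b}\,\Omega^i_\alpha,\qquad\mathcal L=\sum_{\alpha=1}^3\sum_{b=1}^nY_{\alpha,b}^2.
\]
Let $f=P_l(\xi_i\cdot\xi_j)$. Since $(\Omega_\alpha^i+\Omega_\alpha^j)f=0$, we have $Y_{\alpha,b}f=(v_{i,b}-v_{j,b})\Omega^i_\alpha f$. As $Y_{\alpha,b}$ commutes with $\Omega_\alpha^i$, it follows that
\[
\mathcal Lf=|v_i-v_j|^2\Delta_if=-l(l+1)|v_i-v_j|^2f.
\]
Consequently, the smooth function
\[
u(t,\xi)=\sum_{i<j}\sum_{l\ge0}\rho^l\,e^{-t\,l(l+1)|v_i-v_j|^2}P_l(\xi_i\cdot\xi_j)
\]
solves $\partial_tu=\mathcal Lu$ on $[0,1]\times(\Sp)^n$.

Fix $\delta>0$ and consider a minimum point of $u+\delta t$. At this point $\mathcal Lu\ge0$, because $\mathcal L$ is a sum of squares of vector fields. If $t>0$ we would also have $\partial_tu\le-\delta$, which is impossible. So the minimum is attained at $t=0$. Letting $\delta\to0$ and recalling \eqref{eq:generating}, we get $u(1,\xi)\ge\min u(0,\cdot)=E_n(\rho)$.
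\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Write $x_i=e^{2\sigma_i}\xi_i$ with $\xi_i\in\Sp$. For each $a>0$ apply Lemma \ref{lemma:minimum} to the points $v_i$ given by Lemma \ref{lemma:D}, and integrate the resulting inequality with respect to $d\nu(a)$. By Lemma \ref{lemma:mixture},
\[
\sum_{i<j}\sum_{l\ge0}\rho^l\,m_l(|\sigma_i-\sigma_j|)\,P_l(\xi_i\cdot\xi_j)\ge E_n(\rho).
\]
Now let $\rho\to1$. If $\sigma_i\neq\sigma_j$, the inner sum tends to $K(x_i,x_j)$ by \eqref{eq:expansion}. If $\sigma_i=\sigma_j$, then $\xi_i\ne\xi_j$, and by \eqref{eq:generating} the inner sum tends to $|\xi_i-\xi_j|^{-1}=K(x_i,x_j)$. The conclusion follows from \eqref{eq:Erho}.
\end{proof}

\section{Proof of Theorem \ref{thm:ionization}}\label{sec:ionization}

\begin{proof}[Proof of Theorem \ref{thm:ionization}]
Let $q$ be a generalised solution and let $J(t)=\frac13\sum_i|q_i(t)|^3$. Away from the collision instants, \eqref{eq:newton} and Theorem \ref{thm:geometric} give
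\[
\ddot J=\sum_{i=1}^n\left(|q_i||\dot q_i|^2+\frac{(q_i\cdot\dot q_i)^2}{|q_i|}\right)-nZ+\sum_{i<j}K(q_i,q_j)\ge n(\tau_n-Z).
\]
Hence the continuous function $J(t)-\frac n2(\tau_n-Z)t^2$ is convex between consecutive collision instants.

Let $t_0>0$ be a collision instant. Write $J=J_0+J_1$, where $J_0$ collects the electrons which are at the origin at time $t_0$. Then $J_1$ is $C^1$ near $t_0$, while $J_0\ge0=J_0(t_0)$. The one-sided derivatives, which exist by convexity, thus satisfy $\dot J(t_0^-)\le\dot J_1(t_0)\le\dot J(t_0^+)$.

Therefore $J(t)-\frac n2(\tau_n-Z)t^2$ is convex on $[0,+\infty)$. In particular it lies above an affine function, which is the required estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:existence}

Let $\Pi$ be the orthogonal projection of $\R^3$ onto the horizontal plane. A configuration $x\in\X_n$ rotates about the vertical axis with unit angular velocity precisely when it is a critical point of
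\[
W_0(x)=V(x)-\frac12\sum_{i=1}^n|\Pi x_i|^2.
\]
This function is unbounded in both directions. Compactness may fail because electrons escape along the axis, or because a group of them collapses on the nucleus. We first collect the properties of Thomson configurations needed to build a linking. Then we produce almost critical points of a penalised function and prove that they converge.

\subsection{Thomson configurations}

The next lemma gathers some elementary and well-known estimates.

\begin{lemma}\label{lemma:tau}
For every $n\ge1$ the following hold.
\begin{enumerate}[label=\roman*)]
\item $\displaystyle\frac{n-1}2\sqrt{\frac{n-1}{2n}}\le\tau_n\le\frac{n-1}2$ and $\displaystyle\tau_n\ge\frac n2-\sqrt{\frac n2}$.
\item $0<\tau_{n+1}-\tau_n\le\frac23$. If $n\ge4$, then $\tau_{n+1}-\tau_n>\frac1{2\sqrt3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove $i)$. Since $\sum_{i<j}|\xi_i-\xi_j|^2=n^2-|\sum_i\xi_i|^2\le n^2$, the first lower bound follows from Jensen's inequality for $u\mapsto u^{-1/2}$. The mean of $|\zeta-\xi|^{-1}$ over $\zeta\in\Sp$ is $1$ for each $\xi\in\Sp$. Hence
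\begin{equation}\label{eq:add}
E_{n+1}\le E_n+n,
\end{equation}
and the upper bound follows by induction.

By the addition theorem, $\sum_{i,j}P_l(\xi_i\cdot\xi_j)\ge0$ for all $l$. Using \eqref{eq:generating} with $\rho=e^{-2a}$, we find
\[
2E_n\ge\sqrt\rho\left(n^2-\frac n{1-\rho}\right)=n^2e^{-a}-\frac n{2\sinh a}\ge n^2(1-a)-\frac n{2a}.
\]
The choice $a=(2n)^{-1/2}$ gives the second lower bound.

We prove $ii)$. By $i)$, for $n\ge2$ we have $\tau_n^2\ge(n-1)^3/(8n)\ge(n-2)^2/8$. Hence $\tau_n\ge(n-2)/3$ for all $n\geq1$. Then \eqref{eq:add} gives
\[
\tau_{n+1}-\tau_n\le\frac{n-\tau_n}{n+1}\le\frac23.
\]
Next, remove from a minimiser with $n+1$ points the one whose interaction with the others is largest. This interaction is at least $2\tau_{n+1}$, so $n\tau_n=E_n\le E_{n+1}-2\tau_{n+1}=(n-1)\tau_{n+1}$. For $n\ge2$ we deduce
\[
\tau_{n+1}-\tau_n\ge\frac{\tau_n}{n-1}\ge\frac12\sqrt{\frac{n-1}{2n}}.
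\]
The right-hand side is positive, and it exceeds $\frac1{2\sqrt3}$ when $n\ge4$. Finally, $\tau_2=\frac14>\tau_1$.
\end{proof}

For the rest of the section we fix $n\ge4$ and a minimiser $\xi\in(\Sp)^n$ of Thomson's problem. We set
\[
d_{ij}=|\xi_i-\xi_j|,\qquad U_i=\sum_{j\ne i}\frac1{d_{ij}},\qquad M=\max_iU_i.
\]
The mean of the $U_i$ is $2\tau_n$, and in particular $M>1$. The next lemma uses a comparison of potentials of the type introduced by Dahlberg \cite{Dahlberg}.

\begin{lemma}\label{lemma:oscillation}
We have $M\le n-1$, and $U_i\ge M-\sqrt M$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=\sum_j|x-\xi_j|^{-1}$. Moving $\xi_i$ to another point $\zeta\in\Sp$ cannot lower the energy, so
\[
\sum_{j\ne i}|\zeta-\xi_j|^{-1}\ge U_i.
\]
Averaging over $\zeta$ gives $U_i\le n-1$. The same inequality shows that $\Phi\ge M$ on $\Sp$. Since $\Phi$ is superharmonic and positive, the minimum principle inside and outside the sphere yields
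\[
\Phi(x)\ge M\min\{1,|x|^{-1}\}\quad\text{for all }x\in\R^3.
\]

We average this inequality over the sphere of radius $\delta\le2$ centred at $\xi_i$. By Newton's theorem, the mean of $\Phi$ is at most $U_i+1/\delta$. The function $\min\{1,|x|^{-1}\}$ is the potential of the uniform probability measure on $\Sp$. By Fubini's and Newton's theorems, its mean equals the mean of $\min\{\delta^{-1},|\zeta-\xi_i|^{-1}\}$ over $\zeta\in\Sp$, namely
\[
\int_0^2\min\left\{\frac1\delta,\frac1s\right\}\frac s2\,ds=1-\frac\delta4.
\]
Hence $U_i\ge M-M\delta/4-1/\delta$. It remains to choose $\delta=2/\sqrt M$.
\end{proof}

\begin{prop}\label{prop:radial}
Let $\Lambda=\tau_n$ if all the $U_i$ are equal, and $\Lambda=\tau_n+\frac1{2\sqrt3}$ otherwise. Then, for all $r_1,\dots,r_n>0$,
\[
\sum_{i<j}\frac1{|r_i\xi_i-r_j\xi_j|}\le\Lambda\sum_{i=1}^n\frac1{r_i}.
\]
\end{prop}

\begin{proof}
Set $a_i=r_i^{-1/2}$. Since $|r_i\xi_i-r_j\xi_j|^2=(r_i-r_j)^2+r_ir_jd_{ij}^2$, it is enough to show that
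\[
Q:=\sum_{i\ne j}\frac{a_ia_j}{d_{ij}}=\sum_iU_ia_i^2-\sum_{i<j}\frac{(a_i-a_j)^2}{d_{ij}}
\]
is at most $2\Lambda|a|^2$. This is clear when all the $U_i$ are equal.

In the general case let $\mu=1/\sqrt3$, $w_i=U_i-2\tau_n$ and $p=M-2\tau_n$. Then $\sum_iw_i=0$, and $p-\sqrt M\le w_i\le p$ by Lemma \ref{lemma:oscillation}. Summing the inequalities $(p-w_i)(w_i-p+\sqrt M)\ge0$, we get
\begin{equation}\label{eq:variance}
|w|^2\le n\,p\,(\sqrt M-p).
\end{equation}
Write $a_i=\bar a+b_i$ with $\sum_ib_i=0$. As $d_{ij}\le2$ and $\sum_{i<j}(a_i-a_j)^2=n|b|^2$, we have
\[
Q-(2\tau_n+\mu)|a|^2\le2\bar a\,b\cdot w-\left(\frac n2+\mu-p\right)|b|^2-\mu n\bar a^2.
\]
The right-hand side is non-positive provided that $|w|^2\le\mu n\left(\frac n2+\mu-p\right)$. By \eqref{eq:variance}, it suffices to check that
\[
p\,(\sqrt M+\mu-p)\le\mu\left(\frac n2+\mu\right).
\]
Here the left-hand side is at most $\frac14(\sqrt M+\mu)^2$. Using $n\ge M+1$ and $3\mu^2=1$, we obtain
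\[
2\mu n+4\mu^2-(\sqrt M+\mu)^2\ge(2\mu-1)M-2\mu\sqrt M+(2\mu+1).
\]
The last expression is a perfect square, because $(2\mu-1)(2\mu+1)=\mu^2$. This completes the proof.
\end{proof}

For $n=4,6,12$ the minimisers are the regular tetrahedron, octahedron and icosahedron (see \cite{Yudin,CK}), and so $\Lambda=\tau_n$. From now on we assume that
\begin{equation}\label{eq:range}
\Lambda<Z<n-\frac74.
\end{equation}

\subsection{Existence of $\ve$-solutions}

For $0<\ve<1$ let $\Pi_\ve=\Pi+\ve(\mathrm{Id}-\Pi)$ and
\[
I_\ve(x)=\sum_{i=1}^nx_i\cdot\Pi_\ve x_i,\qquad W_\ve=V-\frac12I_\ve.
\]
We measure the gradient with the weighted norm
\[
\|\nabla W_\ve\|_x=\Big(\sum_i|x_i|^2|\nabla_iW_\ve(x)|^2\Big)^{1/2}.
\]

\begin{prop}\label{prop:linking}
There are constants $c_1,c_2>0$ and, for every small $\ve>0$, a configuration $x^\ve\in\X_n$ such that
\begin{equation}\label{eq:PS}
\frac{c_1}2\le I_\ve(x^\ve)\le c_2,\qquad |x_i^\ve|^2\,|\nabla_iW_\ve(x^\ve)|\le\sqrt{c_2\ve}\quad\text{for all }i.
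\end{equation}
\end{prop}

\begin{proof}
After a rotation we may assume that $\xi_1$ is horizontal. Let $\eta=Z-\Lambda>0$, and define $\gamma_0:\R^n\to\X_n$ by $\gamma_0(s)=(e^{s_1}\xi_1,\dots,e^{s_n}\xi_n)$. By Proposition \ref{prop:radial},
\[
W_\ve(\gamma_0(s))\le-\sum_{i=1}^n\left(\eta\,e^{-s_i}+\frac12e^{2s_i}\,\xi_i\cdot\Pi_\ve\xi_i\right).
\]
Thus $W_\ve(\gamma_0(s))\to-\infty$ as $|s|\to\infty$. Keeping only the term $i=1$, we also see that $W_\ve\circ\gamma_0\le-c_1$, where $c_1=\frac32\eta^{2/3}$. On the other hand, $W_\ve\ge-c_2:=-n(Z+\frac12)$ on the set
\[
B=\{x\in\X_n:|x_1|=\dots=|x_n|=1\}.
\]

Choose a cube $C=[-L,L]^n$ so large that $W_\ve\circ\gamma_0<-c_2-1$ on $\partial C$. Let $\Gamma$ be the set of continuous maps $\gamma:C\to\X_n$ which agree with $\gamma_0$ on $\partial C$. For $\gamma\in\Gamma$, the map $s\mapsto(\log|\gamma_1(s)|,\dots,\log|\gamma_n(s)|)$ is the identity on $\partial C$. By Brouwer degree it has a zero, that is, $\gamma(C)$ meets $B$. Hence
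\[
c_\ve:=\inf_{\gamma\in\Gamma}\max_{C}W_\ve\circ\gamma\in[-c_2,-c_1].
\]

We claim that there is $x^\ve\in\X_n$ with $|W_\ve(x^\ve)-c_\ve|\le\ve$ and $\|\nabla W_\ve\|_{x^\ve}\le\ve$. Otherwise, take $\gamma\in\Gamma$ with $\max W_\ve\circ\gamma\le c_\ve+\ve/2$ and compose it with the map of Lemma \ref{lemma:deformation}. The result belongs to $\Gamma$ and lies below the level $c_\ve-\ve/2$, against the definition of $c_\ve$.

By homogeneity, $W_\ve+x\cdot\nabla W_\ve=-\frac32I_\ve$. Therefore $|\frac32I_\ve(x^\ve)+c_\ve|\le(1+\sqrt n)\ve$, which gives the bounds on $I_\ve$ for small $\ve$. Finally, $\ve|x_i^\ve|^2\le I_\ve(x^\ve)\le c_2$, so that $|x^\ve_i|^2|\nabla_iW_\ve(x^\ve)|\le\ve|x_i^\ve|\le\sqrt{c_2\ve}$.
\end{proof}

\subsection{A priori estimates}

We let $\ve\to0$ along a sequence and drop the superscript. Write $x_i=r_i\omega_i$ with $\omega_i\in\Sp$. After relabelling and passing to a subsequence, we may assume that:
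\begin{itemize}
\item $r_1\le\dots\le r_n$;
\item all the $\omega_i$ converge;
\item all the quantities $r_i$, $r_j/r_i$ and $\ve r_i^3$ have limits in $[0,+\infty]$.
\end{itemize}
The second condition in \eqref{eq:PS} reads
\begin{equation}\label{eq:balance}
r_i^2\,\Pi_\ve x_i+\sum_{j\ne i}A_{ij}=Z\omega_i+o(1),\qquad A_{ij}:=r_i^2\,\frac{x_i-x_j}{|x_i-x_j|^3}.
\end{equation}
Observe that $\omega_i\cdot A_{ij}+\omega_j\cdot A_{ji}=K(x_i,x_j)$ and $\omega_i\cdot\Pi_\ve x_i\ge0$. Moreover,
\begin{equation}\label{eq:scales}
A_{ij}-\omega_i\to0\ \text{ if }\ r_j/r_i\to0,\qquad A_{ij}\to0\ \text{ if }\ r_j/r_i\to+\infty.
\end{equation}
Multiplying \eqref{eq:balance} by $\omega_i$ and summing over $i$, we get $\sum_{i<j}K(x_i,x_j)\le nZ+o(1)$. By \eqref{eq:K}, there is then $c_3>0$ such that
\begin{equation}\label{eq:separation}
|x_i-x_j|\ge c_3(r_i+r_j)\quad\text{for all }i\ne j.
\end{equation}
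In particular all the $A_{ij}$ are bounded.

\begin{lemma}\label{lemma:escape}
The radius $r_n$ is bounded.
\end{lemma}

\begin{proof}
Assume that exactly $k<n$ of the radii remain bounded, and call the other electrons \emph{far}. By \eqref{eq:balance}, $r_i^2\,\Pi x_i$ and $\ve r_i^3$ are bounded for every $i$. If $i$ is far, it follows that $\omega_i$ tends to one of the two vertical unit vectors, and that
\[
r_i^2\,\omega_i\cdot\Pi_\ve x_i=\ve r_i^3+(1-\ve)\,r_i|\Pi x_i|^2=\ve r_i^3+o(1).
\]
So each far electron belongs to the upper or to the lower side of the axis. Taking the radial part of \eqref{eq:balance} and using \eqref{eq:scales}, we obtain
\begin{equation}\label{eq:far}
0\le\lim\ve r_i^3=Z-k-\sum_{j>k,\ j\ne i}\kappa_{ij}\quad\text{for }i>k,
\end{equation}
where $\kappa_{ij}=\lim\omega_i\cdot A_{ij}$. Set $t=\lim r_j/r_i\in[0,+\infty]$. Then
\[
\kappa_{ij}=\begin{cases}
(1+t)^{-2}&\text{if $i$ and $j$ are on opposite sides},\\
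(1-t)^{-2}&\text{if they are on the same side and }t<1,\\
-(t-1)^{-2}&\text{if they are on the same side and }t>1.
\end{cases}
\]
The case $t=1$ cannot occur on the same side, because of \eqref{eq:separation}.

Suppose that one side carries at least two far electrons. Let $a$ be the innermost and $b$ the outermost of them. In the sum in \eqref{eq:far}, the electrons on this side contribute at most $0$ when $i=a$, and at least $1$ when $i=b$. For $j$ on the opposite side we have $\kappa_{bj}\ge\kappa_{aj}$, since $r_b\ge r_a$. Hence $\lim\ve r_b^3\le\lim\ve r_a^3-1$, which contradicts $r_b\ge r_a$.

So there is at most one far electron on each side. If $k=n-1$, then \eqref{eq:far} gives $Z\ge n-1$. If $k=n-2$, then $\kappa_{n,n-1}\ge\frac14$, and \eqref{eq:far} gives $Z\ge n-\frac74$. Both are excluded by \eqref{eq:range}.
\end{proof}

It remains to exclude a collapse on the nucleus. Let $\mathcal S_k$ be the set of charges $Z>0$ for which the atom with $k$ electrons has an equilibrium, that is, a point $y\in\X_k$ with
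\begin{equation}\label{eq:static}
\frac{Zy_i}{|y_i|^3}=\sum_{j\ne i}\frac{y_i-y_j}{|y_i-y_j|^3},\qquad i=1,\dots,k.
\end{equation}
We define
\[
\mathcal Z_n=\bigcup_{k=1}^{n-1}\mathcal S_k\cap[k+\tau_{n-k},+\infty).
\]

\begin{lemma}\label{lemma:exceptional}
The set $\mathcal Z_n$ is finite and contained in $[\tau_{n+2},+\infty)$.
\end{lemma}

\begin{proof}
By homogeneity, a solution of \eqref{eq:static} is a critical point, with critical value $Z$, of the quotient
\[
\sum_{i<j}|y_i-y_j|^{-1}\Big/\sum_i|y_i|^{-1}.
\]
This function is smooth and semialgebraic on the open semialgebraic set $\X_k$. By the semialgebraic Sard theorem \cite[Chapter 9]{BCR}, it has finitely many critical values. So each $\mathcal S_k$ is finite.

Next we show that the indices $k\le3$ do not contribute to $\mathcal Z_n$. Clearly $\mathcal S_1=\emptyset$. Let $k\in\{2,3\}$, let $y$ solve \eqref{eq:static}, and label the points so that $|y_1|$ is smallest. Adding the equations, we see that the vectors $w_i=y_i/|y_i|^3$ have zero sum; the longest of them is $w_1$. This implies $w_1\cdot w_j<0$ for $j\neq1$. Indeed, it is obvious for $k=2$, and for $k=3$ it follows from $|w_1+w_j|\le|w_1|$. Hence $|y_1-y_j|>|y_1|$, and \eqref{eq:static} with $i=1$ gives $Z<k-1$.

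Finally, if $k\ge4$, Lemma \ref{lemma:tau} yields $\tau_{n+2}-\tau_{n-k}\le\frac23(k+2)\le k$. Thus $k+\tau_{n-k}\ge\tau_{n+2}$.
\end{proof}

\begin{lemma}\label{lemma:collapse}
If $Z\notin\mathcal Z_n$, the radius $r_1$ is bounded away from zero.
\end{lemma}

\begin{proof}
Assume that $r_1\to0$, and let $k$ be the number of indices for which $r_i/r_1$ is bounded. Since $nr_n^2\ge I_\ve(x)\ge c_1/2$, we have $k<n$.

For $i\le k$ let $y_i=\lim x_i/r_1$. By \eqref{eq:separation}, $y\in\X_k$. In \eqref{eq:balance} with $i\le k$, the term $r_i^2\Pi_\ve x_i$ and the $A_{ij}$ with $j>k$ tend to zero. So $y$ solves \eqref{eq:static}, and $Z\in\mathcal S_k$.

Now multiply \eqref{eq:balance} by $\omega_i$ and sum over $i>k$. By \eqref{eq:scales} and Theorem \ref{thm:geometric},
\[
(n-k)Z\ge k(n-k)+\sum_{k<i<j}K(x_i,x_j)+o(1)\ge(n-k)(k+\tau_{n-k})+o(1).
\]
Hence $Z\ge k+\tau_{n-k}$. This means that $Z\in\mathcal Z_n$, a contradiction.
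\end{proof}

\subsection{Convergence to a solution of \eqref{eq:newton}}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The set $\mathcal Z_n$ has the required properties by Lemma \ref{lemma:exceptional}. Let $Z\notin\mathcal Z_n$ be as in the statement, so that \eqref{eq:range} holds. By Lemmas \ref{lemma:escape} and \ref{lemma:collapse}, together with \eqref{eq:separation}, a subsequence of $x^\ve$ converges to some $\bar x\in\X_n$. Passing to the limit in \eqref{eq:PS}, we find
\[
\nabla_iV(\bar x)=\Pi\bar x_i\quad\text{for all }i,\qquad\sum_i|\Pi\bar x_i|^2\ge\frac{c_1}2>0.
\]
Let $R(t)$ be the rotation by the angle $t$ about the vertical axis, and set $q_i(t)=R(t)\bar x_i$. Then $\ddot q_i=-\Pi q_i=-\nabla_iV(q)$, so $q$ solves \eqref{eq:newton}. It is not constant, because some electron lies off the axis.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

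For small numbers of electrons we use the polygons \eqref{eq:polygon}, for which
\[
s_1=0,\qquad s_2=\frac14,\qquad s_3=\frac1{\sqrt3},\qquad s_4=\frac{1+2\sqrt2}4<0.96.
\]
The polygon has energy $ns_n$ on the unit sphere, so $\tau_n\le s_n$. Lemma \ref{lemma:tau} then shows that $\tau_n=s_n$ for $n\le3$, that $\tau_4>0.91$, and that $\tau_5>1.26$. In particular $s_m<\tau_{m+1}$ for $1\le m\le4$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=\NT(Z)$, so that $\tau_n\le Z<\tau_{n+1}$. Theorem \ref{thm:ionization} gives $N(Z)\le n$.

Suppose that $m=n-1\ge1$. If $m\le4$, then $Z\ge\tau_{m+1}>s_m$, and the regular $m$-gon gives a rigid rotation. If $m\ge5$, Lemma \ref{lemma:tau} yields
\[
\tau_m+\frac1{2\sqrt3}<\tau_{m+1}\le Z<\tau_{m+2}\le\frac{m+1}2<m-\frac74.
\]
Since $Z<\tau_{m+2}$, we have $Z\notin\mathcal Z_m$. So Theorem \ref{thm:existence} gives a rigid rotation with $m$ electrons.

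Suppose now that $Z>\tau_n+\frac1{2\sqrt3}$. If $n\le3$, the $n$-gon rotates because $s_n=\tau_n$. If $n\ge4$, then $Z<\tau_{n+1}\le\frac n2<n-\frac74$ and $Z\notin\mathcal Z_n$. So Theorem \ref{thm:existence} applies with $n$ electrons.

We turn to \eqref{eq:asymptotics}. By Lemma \ref{lemma:tau}, $\tau_n\le Z$ implies $n-\sqrt{2n}\le2Z$, which is equivalent to $n\le2Z+1+\sqrt{4Z+1}$. For the lower bound we use Wagner's estimate \cite{Wagner} (see also \cite{KS}): there is $c_0>0$ such that $E_m\le\frac12m^2-c_0m^{3/2}$ for all $m\ge2$. Take $m=\lfloor2Z+2c_0\sqrt{2Z}\rfloor$. For large $Z$ we have $m\ge2Z$, hence $\tau_m\le\frac m2-c_0\sqrt{2Z}\le Z$. Therefore $N(Z)\ge m-1\ge2Z+2c_0\sqrt{2Z}-2$.
\end{proof}

Let us verify the two values announced in the Introduction. The inequalities $s_4<1<\tau_5$ give $N(1)=4$.

For Helium, $s_6=\frac54+\frac1{\sqrt3}<2$, so it is enough to show that $\tau_7>2$. We use the linear programming bound of \cite{Yudin}. The function $(2-2c)^{-1/2}$ has positive third derivative on $[-1,1)$. It therefore lies above its quadratic Hermite interpolant at the nodes $-1,0,0$:
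\[
\frac1{\sqrt{2-2c}}\ge\frac1{\sqrt2}+\frac c{2\sqrt2}+\left(\frac12-\frac1{2\sqrt2}\right)c^2.
\]
For any $n$ points of $\Sp$ we have $\sum_{i,j}\xi_i\cdot\xi_j\ge0$ and $\sum_{i,j}(\xi_i\cdot\xi_j)^2\ge n^2/3$. For $n=7$ this gives $2\tau_7\ge\frac23+\frac{29}{6\sqrt2}>4$. Hence $N(2)=6$.

\section{The quantum case}\label{sec:quantum}

In this section we insert Theorem \ref{thm:geometric} into the commutator argument of \cite{LL}, from which we take the truncation of the cubic weight. For $R>0$ let
\[
f_R(r)=R^3\left(\frac rR-\arctan\frac rR\right),\qquad f_R'(r)=\frac{r^2}{1+r^2/R^2}.
\]
We regard $f_R$ as a radial function on $\R^3$. It is convex, its gradient and Hessian are bounded, and $|f_R^{(4)}|\le C/R$. The kernel
\[
K_R(x,y)=\frac{(\nabla f_R(x)-\nabla f_R(y))\cdot(x-y)}{|x-y|^3}
\]
satisfies $0\le K_R\le C_R|x-y|^{-1}$, and $K_R\to K$ pointwise as $R\to\infty$. By \cite[Lemma 1]{LL}, which is a form of Hardy's inequality, every real $\psi\in C_c^\infty(\R^3)$ satisfies
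\begin{equation}\label{eq:hardy}
\int_{\R^3}\left(\nabla\psi\cdot D^2f_R\nabla\psi-\frac14(\Delta^2f_R)\psi^2\right)\ge-\frac14\int_{\R^3}f_R^{(4)}(|x|)\,\psi^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
Let $\widehat H=-\frac12\Delta+V$ and $\varphi(x)=\sum_if_R(x_i)$. For real $\psi\in C_c^\infty(\R^{3n})$ and $E\in\R$, an integration by parts gives
\[
\big\langle(\widehat H-E)\psi,\,2\nabla\varphi\cdot\nabla\psi+(\Delta\varphi)\psi\big\rangle=\int\left(\nabla\psi\cdot D^2\varphi\nabla\psi-\frac14(\Delta^2\varphi)\psi^2-(\nabla\varphi\cdot\nabla V)\psi^2\right).
\]
Since $f_R'(r)\le r^2$, we have $-\nabla\varphi\cdot\nabla V\ge\sum_{i<j}K_R(x_i,x_j)-nZ$. Applying \eqref{eq:hardy} in each variable, we obtain
\[
\big\langle(\widehat H-E)\psi,\,2\nabla\varphi\cdot\nabla\psi+(\Delta\varphi)\psi\big\rangle\ge\int\Big(\sum_{i<j}K_R(x_i,x_j)-nZ-\frac{Cn}R\Big)\psi^2.
\]
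Both sides are continuous in the $H^2$ norm, so the inequality holds for all real $\psi\in H^2(\R^{3n})$.

Suppose that $\widehat H\psi=E\psi$, where we may take $\psi$ real. Then the left-hand side vanishes. Letting $R\to\infty$ and using Fatou's lemma, we get
\[
\int\Big(\sum_{i<j}K(x_i,x_j)-nZ\Big)\psi^2\le0.
\]
By Theorem \ref{thm:geometric} and $Z\le\tau_n$, the expression in parentheses is non-negative. It is also real analytic and non-constant on the connected set $\X_n$, hence positive almost everywhere. Therefore $\psi=0$.

The last assertion follows from the bound $\tau_n\ge\frac n2-\sqrt{n/2}$ of Lemma \ref{lemma:tau}.
\end{proof}

\appendix
\section{Deformation Lemma}

The following variant of the classical deformation lemma (cf. \cite{Rabinowitz}) was used in Proposition \ref{prop:linking}. The weight in the norm keeps the flow away from the singular set.

\begin{lemma}\label{lemma:deformation}
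Let $0<\ve<1$ and $c\in\R$. Assume that $\|\nabla W_\ve\|_x>\ve$ at every $x\in\X_n$ with $|W_\ve(x)-c|\le\ve$. Then there is a continuous map $\Psi:\X_n\to\X_n$ which is the identity on $\{W_\ve\le c-\ve\}$ and sends $\{W_\ve\le c+\ve/2\}$ into $\{W_\ve\le c-\ve/2\}$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, supported in $(-\ve,\ve)$ and equal to $1$ on $[-\ve/2,\ve/2]$. Consider the smooth system on $\X_n$
\[
\dot x_i=-\chi(W_\ve(x)-c)\,\frac{|x_i|^2\,\nabla_iW_\ve(x)}{\|\nabla W_\ve\|_x},\qquad i=1,\dots,n,
\]
where the right-hand side is set equal to zero when $\chi$ vanishes. Along its solutions,
\[
|\dot x_i|\le|x_i|,\qquad\frac d{dt}W_\ve=-\chi(W_\ve-c)\,\|\nabla W_\ve\|_x\le0.
\]
On a bounded time interval, the first inequality keeps each $|x_i|$ in a compact subset of $(0,+\infty)$. The second one then bounds $\sum_{i<j}|x_i-x_j|^{-1}$. So solutions stay in a compact subset of $\X_n$ on bounded intervals, and they exist for all positive times.

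Let $\Psi$ be the flow at time $1$. It fixes the points where $W_\ve\le c-\ve$. Moreover, $W_\ve$ decreases at rate at least $\ve$ as long as $|W_\ve-c|\le\ve/2$, which proves the last assertion.
\end{proof}

\end{document}
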